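\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newcommand\CR{\mathop{cr}\nolimits}
\newcommand\SCR{\mathop{scr}\nolimits}

\title{The crossing number of a disjoint union of graphs on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
DeVos, Mohar and \v S\'amal asked whether the disjoint union of two graphs always has an optimal drawing, on any given surface, in which the two graphs do not cross each other. We show that the answer is negative for all but finitely many surfaces. For every surface of large Euler genus $g$ there is a cubic graph of which two copies can be drawn with fewer than $2g$ crossings, while keeping the copies apart costs $\Theta(g\log^2 g)$ crossings. We also show that the answer is positive for the torus, the only surface of non-negative Euler characteristic for which the question was open.
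\end{abstract}

\section{Introduction}

The genus of a graph is the sum of the genera of its components \cite{BHKY}, and the planar crossing number is additive in the same way. The situation is less clear when handles and crossings are both allowed. Two graphs may divide the handles of a surface between them, but they may also share the handles at the price of crossing each other.

Let $\CR_\Sigma(G)$ be the minimum number of crossings in a drawing of $G$ on a closed surface $\Sigma$, and write $\CR(G)$ when $\Sigma$ is the sphere. The \emph{Euler genus} of $\Sigma$ is $2-\chi(\Sigma)$. A drawing of a disjoint union $G_1\cup G_2$ is \emph{separated} if no edge of $G_1$ crosses an edge of $G_2$, and $\SCR_\Sigma(G_1,G_2)$ denotes the minimum number of crossings in such a drawing. In their work on crossing sequences, DeVos, Mohar and \v S\'amal posed the following problem.

\begin{problem}[\cite{DMS}]\label{prob}
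Is $\CR_\Sigma(G_1\cup G_2)=\SCR_\Sigma(G_1,G_2)$ for every surface $\Sigma$ and all disjoint graphs $G_1$, $G_2$?
\end{problem}

They gave a positive answer for the projective plane, and Beaudou, Gerbaud, Grappe and Palesi \cite{BGGP} did so for the Klein bottle. Cabello, Mohar and \v S\'amal \cite{CMS} reduced the toroidal case to a question in the geometry of numbers and solved a special case of that question. To our knowledge no other case was known, and no counterexample. Our main result shows that equality fails, by an unbounded factor.

\begin{theorem}\label{thm:main}
There are constants $c>0$ and $g_0$ with the following property. For every surface $\Sigma$ of Euler genus $g\ge g_0$, orientable or not, there is a simple Hamiltonian cubic graph on $2g-2$ vertices such that two disjoint copies $G$, $G'$ of it satisfy
$$
\CR_\Sigma(G\cup G')\le 2g-2\qquad\text{and}\qquad \SCR_\Sigma(G,G')\ge c\,g\log^2 g .
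$$
\end{theorem}

Write $\CR_i$ for the crossing number on the orientable surface with $i$ handles. It was suggested in \cite{DMS} that the obvious bound below might always be attained. Its right-hand side counts the crossings of a separated drawing, so we obtain:

\begin{corollary}
For every large $i$ there are connected graphs $G_1$, $G_2$ for which
$\CR_i(G_1\cup G_2)\le\min_j\bigl(\CR_j(G_1)+\CR_{i-j}(G_2)\bigr)$
is a strict inequality.
\end{corollary}

On the torus, sharing the handle never helps.

\begin{theorem}\label{thm:torus}
Problem~\ref{prob} has a positive answer for the torus.
\end{theorem}

Two of our steps have parallels in the study of the cone of a graph by Alfaro, Arroyo, Der\v n\'ar and Mohar \cite{AADM}. They cut the edges met by a few curves so as to obtain a page drawing, redraw the cheaper of two parts, and reinsert the cut segments at a cost quadratic in the number of cuts. They also clone a vertex by drawing new edges alongside the old ones. The counterexample comes from cloning a whole $1$-page drawing, and the torus is handled by cutting and reinserting.

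Section~\ref{sec:page} introduces the graphs and the drawing with few crossings. Theorem~\ref{thm:main} is proved in Section~\ref{sec:lower} and Theorem~\ref{thm:torus} in Section~\ref{sec:torus}. Section~\ref{sec:asym} shows that $g\log^2g$ is the true order of magnitude for our graphs. Graphs may have multiple edges unless they are called simple. Logarithms are binary, and all constants hidden in $O(\cdot)$ are absolute.

\section{Page drawings and clones}\label{sec:page}

In a \emph{$1$-page drawing} the vertices lie on a circle and the edges are chords on one side of it. For a permutation $\pi$ of $\{1,\dots,m\}$, let $G_\pi$ be the cubic graph formed by the cycle $x_1\dots x_my_1\dots y_mx_1$, called the \emph{spine}, and the $m$ \emph{chords} $x_iy_{\pi(i)}$. This graph is simple unless $\pi(m)=1$ or $\pi(1)=m$.

The chords of $G_\pi$ use only one side of the spine. This leaves room for a clone.

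\begin{lemma}\label{lem:clone}
If $\Sigma$ has Euler genus at least $m+1$, then two disjoint copies of $G_\pi$ can be drawn on $\Sigma$ with $2m$ crossings.
\end{lemma}

\begin{proof}
Draw the spine as the boundary of a disk $\Delta$. For each chord, attach an untwisted band to $\Delta$ along short arcs around the two ends of the chord, and draw the chord in its band. The result is an orientable surface with boundary, of Euler characteristic $1-m$. Its Euler genus is at most $m$, so it embeds in $\Sigma$.

Draw the spine of the clone as a smaller concentric circle in $\Delta$. Each chord of the clone leaves this circle radially, follows the original chord through its band, and returns radially. It crosses the original spine twice, and there are no other crossings.
\qed\end{proof}

In a separated drawing, one of the two graphs has to manage with half of the surface.

\begin{lemma}\label{lem:half}
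Suppose that two connected graphs have a separated drawing with $k$ crossings on a surface of Euler genus $g$. Then one of them has a drawing with at most $k$ crossings on a surface of Euler genus at most $g/2$.
\end{lemma}

\begin{proof}
The two drawn graphs have disjoint regular neighbourhoods. The Euler genus of a compact surface is the rank of its mod $2$ intersection form, and curves in disjoint subsurfaces are orthogonal. Hence the Euler genera of the neighbourhoods add up to at most $g$. Take the one of smaller Euler genus and cap its boundary components with disks.
\qed\end{proof}

We will show that for most $\pi$, half of the surface is far too little. For this we need a rough form of the classical estimates on the number of maps. The proof is the tree--cotree decomposition \cite{Epp}, read as a page drawing.

\begin{lemma}\label{lem:count}
Let $0\le\gamma\le m$. Up to isomorphism, there are at most $2^{O(e+m)}m^{\gamma}$ connected graphs that have at most $e$ edges and embed in a surface of Euler genus at most $\gamma$.
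\end{lemma}

\begin{proof}
Such a graph has a cellular embedding of some Euler genus $\gamma'\le\gamma$. Fix a spanning tree $T$. While there are at least two faces, the mod $2$ boundary of any face is a non-empty even subgraph. It therefore contains an edge outside $T$, and deleting this edge merges two faces. We end with a one-face embedding which, by Euler's formula, has $\gamma'$ edges outside $T$. The deleted edges are non-crossing chords of the one face.

The graph is thus determined by the following data:
\begin{itemize}
\item the rooted plane tree $T$, with $2^{O(e)}$ choices;
\item the positions of $2\gamma'$ half-edges around $T$, given by a binary word of length at most $2e$;
\item the pairing of these half-edges and the twists of the resulting edges, with at most $(2\gamma')^{\gamma'}2^{\gamma'}\le 4^m m^\gamma$ choices;
\item the non-crossing chords, given by a word of length at most $2e$ in the letters ``side of the face'', ``open a chord'' and ``close a chord''.\qed
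\end{itemize}
\end{proof}

\section{Lower bound on the crossing number of a separated drawing}\label{sec:lower}

We use two known separator theorems.

\begin{itemize}
\item[(S1)] An $n$-vertex graph embedded in a surface of Euler genus $\gamma$ has a set of $O(\sqrt{\gamma n})$ vertices whose removal leaves a planar graph (Djidjev and Venkatesan \cite{DV}; see Eppstein \cite{Epp} for non-orientable surfaces).
\item[(S2)] For every integer $s\ge1$, an $n$-vertex planar graph has a set $B$ of $O(n/s)$ vertices such that each component left after deleting $B$ has $O(s^2)$ vertices and $O(s)$ neighbours in $B$ (Frederickson \cite{Fre}).
\end{itemize}

The next proposition says that a drawing with $s^2$ crossings per chord can encode only $O(s)$ bits per chord, beyond what the surface itself can encode.

\begin{proposition}\label{prop:count}
There is a constant $C>0$ such that the following holds for all integers $m\ge2$, $s\ge1$ and $0\le\gamma\le m$. There are at most $2^{Csm}m^\gamma$ permutations $\pi$ for which $G_\pi$ has a drawing with at most $s^2m$ crossings on a surface of Euler genus at most $\gamma$.
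\end{proposition}

\begin{proof}
Take such a drawing and turn each crossing into a vertex. We obtain a connected embedded graph $H$ with at most $3s^2m$ vertices and maximum degree at most $4$. The edges of $G_\pi$ become edge-disjoint trails in $H$. We simplify $H$ in two steps and then describe $\pi$ in terms of the result.

\medskip\noindent\textbf{Claim 1.}
\emph{The set $V(H)$ has a partition into parts inducing connected subgraphs such that each vertex of $G_\pi$ is a part by itself, $O(sm)$ edges join different parts, and $O(s)$ edges leave each part.}

\smallskip\noindent\emph{Proof.}
Let $S$ consist of $V(G_\pi)$ and a set given by (S1). Then $|S|=O(sm)$ and $H-S$ is planar. To every vertex of $H-S$ that has a neighbour in $S$, attach a pendant path with $s$ new vertices. The resulting planar graph $H^+$ has $O(s^2m)$ vertices. Apply (S2) to it, obtaining a set $B$ with $|B|=O(sm)$.

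Let $Q$ be a component of $H^+-B$, and consider the vertices of $Q\cap V(H)$ that carry a pendant path. Since $Q$ has $O(s^2)$ vertices, $O(s)$ of these paths lie entirely in $Q$. Each of the other paths contains a neighbour of $Q$ in $B$, so there are $O(s)$ of them as well. Hence $Q\cap V(H)$ has $O(s)$ vertices adjacent to $S$ and $O(s)$ neighbours in $B$. As degrees are at most $4$, only $O(s)$ edges of $H$ leave it.

Take as parts the non-empty sets $Q\cap V(H)$, which induce connected subgraphs, and the single vertices of $S\cup(B\cap V(H))$. Every edge between different parts has an end in $S\cup B$, so there are $O(sm)$ such edges. This proves Claim~1.

\medskip
Contract each part to a vertex and delete the loops. We obtain a connected graph $K$, embedded in the same surface, with $O(sm)$ edges and maximum degree $O(s)$. The vertices of $G_\pi$ are distinct vertices of $K$, and its edges correspond to edge-disjoint trails in $K$.

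\medskip\noindent\textbf{Claim 2.}
\emph{There are a connected simple graph $Y$ with $O(m)$ edges, embedded in the same surface, and a map $\varphi:V(K)\to V(Y)$ taking each value at most $2s$ times, with the following property. To each edge $uv$ of $K$ one can assign a walk in $Y$ from $\varphi(u)$ to $\varphi(v)$, so that these walks together visit each vertex of $Y$ only $O(s)$ times.}

\smallskip\noindent\emph{Proof.}
Give each vertex of $K$ a weight equal to its degree. The total weight is $O(sm)$. Process a rooted spanning tree $T$ of $K$ from the leaves up. Whenever the remaining subtree at a vertex has weight at least $s$, put that vertex in a set $Z$ and cut this subtree off. Finally put the root in $Z$. Then $|Z|=O(m)$, and each component of $T-Z$ has weight less than $s$. Call these components \emph{twigs}. Each twig hangs, by the tree edge above it, from a vertex of $Z$.

Let $z\in Z$, and let $w(z)$ be the total weight of the twigs hanging from $z$. Divide the cyclic order of the edges at $z$ into intervals, closing an interval as soon as the twigs hanging by its edges have total weight at least $s$. There are at most $1+w(z)/s$ intervals, and the twigs of each have total weight less than $2s$. Replace $z$ by a star with centre $z$ and one leaf for each interval, and let each leaf take over the edges of its interval. This can be done within the surface.

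Now contract every twig into the leaf from which it hangs, and delete loops and repeated edges. Let $Y$ be the resulting graph. It has at most $\sum_{z\in Z}(2+w(z)/s)=O(m)$ vertices. Since $\gamma\le m$, Euler's formula shows that it has $O(m)$ edges.

Put $\varphi(z)=z$ for $z\in Z$, and send every other vertex to the leaf that absorbed its twig. No value is taken more than $2s$ times. For an edge $uv$ of $K$, let $u'$ be the leaf at $u$ that took over this edge if $u\in Z$, and let $u'=\varphi(u)$ otherwise. Define $v'$ in the same way. Assign to $uv$ the walk $\varphi(u),u',v',\varphi(v)$, with immediate repetitions suppressed. A centre $z$ is visited only by the walks of edges incident with $z$. A leaf at $z$ is visited only by the walks of edges incident with $z$ or with one of the twigs that this leaf absorbed. In both cases there are $O(s)$ visits. This proves Claim~2.

\medskip
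By concatenation, each edge of $G_\pi$ gives a walk in $Y$ between the images of its ends. Consider the walks of the spine edges $x_1x_2,\dots,y_{m-1}y_m$, in this order, followed by the walks of the chords, starting at $x_1,\dots,x_m$. Together they visit each vertex of $Y$ only $O(s)$ times, so their total length is $O(sm)$. We record the following.
\begin{enumerate}
\item The graph $Y$, as one of a fixed list of representatives of the isomorphism classes, and the vertex $\varphi(x_1)$. By Lemma~\ref{lem:count} there are $2^{O(m)}m^\gamma$ choices.
\item The lengths of the $3m-1$ walks. There are $2^{O(sm)}$ choices.
\item For each vertex $v$ of $Y$, the list of the edges by which the walks leave $v$, in order of occurrence. The number of choices is at most
$$\prod_{v\in V(Y)}(\deg_Y v+1)^{O(s)}\le \prod_{v\in V(Y)}2^{O(s\deg_Y v)}=2^{O(sm)}.$$
\end{enumerate}
These data allow us to retrace all the walks. The spine walks reveal $\varphi(x_i)$ and $\varphi(y_j)$ for all $i$ and $j$. The chord walks then reveal $\varphi(y_{\pi(i)})$ for all $i$. This leaves at most $2s$ possibilities for each $\pi(i)$, and hence at most $(2s)^m=2^{O(sm)}$ possibilities for $\pi$. Multiplying the bounds proves the proposition.
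\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Let $m=g-1$, $\gamma=\lfloor g/2\rfloor$ and $s=\lfloor(\log m)/(4C)\rfloor$. For large $g$ we have $s\ge1$, and Proposition~\ref{prop:count} applies. The number of permutations it counts is at most
$$
m^{m/4}\,m^{(m+1)/2}=o(m!),
$$
because $m!\ge(m/3)^m$. Moreover, $G_\pi$ fails to be simple for at most $2(m-1)!$ permutations. So for almost all $\pi$, the graph $G_\pi$ is simple and has more than $s^2m$ crossings in every drawing on a surface of Euler genus at most $g/2$.

Let $G$ and $G'$ be disjoint copies of such a graph. Lemma~\ref{lem:clone} gives $\CR_\Sigma(G\cup G')\le2m$. Lemma~\ref{lem:half} gives $\SCR_\Sigma(G,G')>s^2m\ge c\,g\log^2g$ for a suitable $c>0$.
\qed\end{proof}

\section{Exact value of the crossing number of a disjoint union on the torus}\label{sec:torus}

Theorem~\ref{thm:torus} will follow from an inequality between two embedded graphs.

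\begin{theorem}\label{thm:product}
Let $H_1$ and $H_2$ be disjoint graphs drawn on the torus, each without crossings of its own, and suppose that they cross each other $J$ times. Then
$$\CR(H_1)\,\CR(H_2)\le J^2 .$$
\end{theorem}

As in \cite{CMS}, we pass to the geometry of numbers. Identify the free homotopy classes of closed curves on the torus with $\mathbb Z^2$. Let $H$ be a connected graph cellularly embedded in the torus. For $z\in\mathbb Z^2$, let $\ell_H(z)$ be the least number of crossings between $H$ and a closed curve of class $z$ that avoids the vertices. Equivalently, $\ell_H(z)$ is the length of a shortest closed walk of class $z$ in the dual graph. It is positive for $z\ne0$.

De Graaf and Schrijver \cite{GS} proved that the edges of an embedded Eulerian graph can be decomposed into closed walks with the following property. For every closed curve $D$, the least number of crossings of the graph with a vertex-avoiding curve freely homotopic to $D$ equals the sum of the geometric intersection numbers of the walks with $D$. (Decompositions of this kind were also used in \cite{BGGP,DMS}.) On the torus, the geometric intersection number of the classes $u$ and $z$ is $|\det(u,z)|$.

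Apply their theorem to $H$ with all edges doubled. We obtain closed walks in $H$, of classes $2u_1,\dots,2u_p$ say, which together traverse every edge twice and satisfy
\begin{equation}\label{eq:norm}
\ell_H(z)=\sum_{i=1}^p|\det(u_i,z)| .
\end{equation}
The $u_i$ are rational and $\ell_H$ is positive on non-zero integer vectors, so the $u_i$ span $\mathbb R^2$. Thus (\ref{eq:norm}) extends $\ell_H$ to a norm on $\mathbb R^2$. Let $\lambda_1\le\lambda_2$ be its successive minima: $\lambda_k$ is the least $\lambda$ for which there are $k$ linearly independent integer vectors of norm at most $\lambda$.

The next lemma is the cut-and-reinsert step. It is essentially the bound on the crossing number in terms of stretch (see \cite{CHS}), and we include a proof of the form we need.

\begin{lemma}\label{lem:cut}
$\CR(H)\le\lambda_1\lambda_2$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a shortest non-contractible closed walk in the dual graph. It is a cycle of length $\lambda_1$, so its class $a$ is primitive. There is an integer vector $z$ with $\ell_H(z)\le\lambda_2$ and $k=\det(a,z)\ge1$. If $k=1$, put $b=z$. Otherwise choose an integer vector $b=z/k+ta$ with $|t|\le1/2$. In both cases $\det(a,b)=1$ and $\ell_H(b)\le\lambda_2$.

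Cut the torus along $\alpha$, and glue infinitely many copies of the resulting cylinder end to end. In this covering surface let $\alpha_i$, $i\in\mathbb Z$, be the consecutive copies of $\alpha$. A dual walk $\delta$ with both ends on $\alpha_i$ is at least as long as one of the two arcs $A$, $A'$ of $\alpha_i$ between these ends. Indeed, one of $\delta\cup A$ and $\delta\cup A'$, say the first, projects to a non-contractible closed walk, and then $|\delta|+|A|\ge\lambda_1=|A|+|A'|$.

A shortest closed dual walk of class $b$ meets $\alpha$ in a vertex $p$. Reversed if necessary, it lifts to a walk from the copy of $p$ on $\alpha_0$ to the copy of $p$ on $\alpha_1$. Let $q$ be the last vertex of this walk on $\alpha_0$, and let $q'$ be the first vertex on $\alpha_1$ after $q$. Replace the portion before $q$ by an arc of $\alpha_0$, and the portion after $q'$ by an arc of $\alpha_1$, without increasing the length. The walk now lies in one cylinder. Shorten it to a path and push it slightly off the boundary. We obtain a simple arc $\beta$ in the cylinder that joins the two copies of $p$ and crosses what remains of $H$ at most $\lambda_2$ times.

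Cap the cylinder with two disks to form a sphere. The $\lambda_1$ cut edges have their loose ends in the same order on the two boundary circles, starting from $p$. In one cap, join the loose ends by disjoint arcs to a short interval around $p$, and in the other cap use the mirror image of these arcs. Then connect the two intervals by parallel strands along $\beta$. This restores every cut edge. The strands do not cross each other, and each has at most $\lambda_2$ crossings.
\qed\end{proof}

Write $|P|$ for the area of a plane set $P$. We use three classical inequalities; see \cite{Gru} for the first two.
\begin{itemize}
\item Brunn--Minkowski: $|P+Q|^{1/2}\ge|P|^{1/2}+|Q|^{1/2}$ for convex bodies $P$ and $Q$.
\item Minkowski's second theorem: $\lambda_1\lambda_2|B|\le4$, where $B$ is the unit ball of the norm.
\item Mahler \cite{Mah}: $|B|\,|B^\circ|\ge8$ for an origin-symmetric plane convex body $B$ and its polar $B^\circ$.
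\end{itemize}
Combining the last two is a device known from the systolic geometry of Finsler tori \cite{Sab}.

\begin{proof}[of Theorem~\ref{thm:product}]
We may assume that neither graph is planar. A non-planar component of $H_i$ is cellularly embedded, so the other components lie in disks and are planar. Discarding them does not change $\CR(H_i)$ and does not increase $J$. We may therefore assume that both graphs are connected and cellularly embedded.

Let $u_1,\dots,u_p$ and $v_1,\dots,v_q$ be the vectors given by (\ref{eq:norm}) for $H_1$ and $H_2$. Consider the sums of segments $P=\sum_i[0,u_i]$ and $Q=\sum_j[0,v_j]$. The unit ball $B$ of $\ell_{H_1}$ has as its polar the body with support function $\ell_{H_1}$. By (\ref{eq:norm}), this is $\sum_i[-u_i,u_i]$ rotated by a right angle, so $|B^\circ|=4|P|$. Lemma~\ref{lem:cut} and the inequalities of Minkowski and Mahler give
$$
\CR(H_1)\le\lambda_1\lambda_2\le\frac{4}{|B|}\le\frac{|B^\circ|}{2}=2|P| .
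$$
In the same way, $\CR(H_2)\le2|Q|$.

The closed walks of classes $2v_j$ traverse each edge of $H_2$ twice, so together they cross $H_1$ exactly $2J$ times. Hence
$$
J\ge\frac12\sum_j\ell_{H_1}(2v_j)=\sum_{i,j}|\det(u_i,v_j)| .
$$
The area of a sum of segments $\sum_k[0,w_k]$ is $\sum_{k<l}|\det(w_k,w_l)|$. The last sum in the display therefore equals $|P+Q|-|P|-|Q|$, which is at least $2\sqrt{|P|\,|Q|}$ by Brunn--Minkowski. Thus $J^2\ge4|P|\,|Q|\ge\CR(H_1)\CR(H_2)$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:torus}]
Take an optimal drawing of $G_1\cup G_2$ on the torus. Suppose that it has $k_i$ crossings within $G_i$ and $J$ crossings between the two graphs. Turn the crossings within $G_i$ into vertices, obtaining an embedded graph $H_i$. By Theorem~\ref{thm:product} we may assume that $\CR(H_1)\le J$, and then $\CR(G_1)\le k_1+J$. Keep the drawing of $G_2$, and place an optimal planar drawing of $G_1$ in one of its faces. The new drawing is separated and has at most $k_1+J+k_2$ crossings, so it is optimal.
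\qed\end{proof}

\section{Asymptotics for cubic graphs}\label{sec:asym}

For dense graphs, the order of the crossing number on a surface was determined by Hubard, de Mesmay and Parlier \cite{HMP}, who matched an upper bound of Shahrokhi, Sz\'ekely, S\'ykora and Vrt'o \cite{SSSV}. A factor $\log^2g$ appears there too. Routing edges along a small network, in the manner of \cite{SSSV}, shows that the lower bound in Theorem~\ref{thm:main} has the right order.

\begin{proposition}
Let $\Sigma$ have Euler genus $g\ge7$, and let $G_1$, $G_2$ be cubic graphs with at most $2g$ vertices each. Then $\SCR_\Sigma(G_1,G_2)=O(g\log^2g)$.
\end{proposition}

\begin{proof}
Let $k$ be the largest power of $2$ with $k\le g-3$. The shuffle-exchange graph on $k$ nodes is connected and has maximum degree at most $3$. Every permutation of its nodes can be routed along paths so that $O(\log k)$ paths pass through each node \cite{Lei}. Replace its nodes by disks and its edges by bands, so as to obtain an orientable surface with boundary. The Euler genus of this surface is at most the cycle rank of the graph, which is at most $k/2+1$. Since $k+2\le g-1$, two disjoint copies of the surface fit in $\Sigma$.

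We draw $G_i$ in the $i$-th copy. Place $O(1)$ vertices in each disk. The edges of $G_i$ split into $O(1)$ partial permutations of the nodes, and we route each of these as above. Draw the routes in parallel inside the bands and as straight segments inside the disks. Each disk contains $O(\log k)$ segments, and hence $O(\log^2k)$ crossings.
\qed\end{proof}

Let $\rho(\Sigma)$ be the supremum of $\SCR_\Sigma(G_1,G_2)/\CR_\Sigma(G_1\cup G_2)$ over all pairs with non-zero denominator. By Theorem~\ref{thm:torus} and \cite{BGGP,DMS}, we have $\rho(\Sigma)=1$ when $g\le2$. By Theorem~\ref{thm:main}, $\rho(\Sigma)=\Omega(\log^2g)$. We expect that larger graphs do no worse.

\begin{conjecture}
$\rho(\Sigma)=\Theta(\log^2g)$, where $g$ is the Euler genus of $\Sigma$.
\end{conjecture}

\subsection*{Summary}

Problem~\ref{prob} has a positive answer on every surface of non-negative Euler characteristic, and a negative answer on all but finitely many surfaces. The counterexamples work because a clone can follow a $1$-page drawing through every handle at a cost of two crossings per chord, whereas a typical graph $G_\pi$ confined to half of the surface needs on the order of $\log^2g$ crossings per chord.

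The surfaces with $3\le g<g_0$ remain open, and we have not tried to optimize $g_0$. Almost every permutation gives a counterexample, but the counting argument does not exhibit one. An explicit construction would be of interest, as would the answer for the double torus.

\end{document}
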